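# Internal twisting and the optimal bound in the local converse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-Archimedean local field. An irreducible cuspidal representation of $\mathrm{GL}_n(F)$ is determined by its central character and its $\gamma$-factors against representations of $\mathrm{GL}_r(F)$, $r\le n/2$. We prove that this bound is optimal for every $n$ and every $F$. Indeed, each integer from $1$ to $[n/2]$ is the least rank separating some pair of cuspidal representations. In even dimension, the bound remains optimal among self-dual representations of either parity. Consequently, in characteristic zero, generic cuspidal representations of $\mathrm{Sp}_{2N}(F)$ and $\mathrm{SO}_{2N+1}(F)$ require twists of rank $N$, for all $N\ge2$ and all residual characteristics. This disproves a conjecture of Adrian and Stevens. The examples are internal twists in the sense of Bushnell and Henniart, by characters which we allow to be wildly ramified.

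---

We ask how many twists are needed to recognize a cuspidal representation from its local constants. The base field $F$ is non-Archimedean and local, and its residue field has $q$ elements and characteristic $p$.

**1.** Let $\mathcal A^0_n(F)$ be the set of classes of irreducible cuspidal complex representations of $\mathrm{GL}_n(F)$, $n\ge2$. Say that $\pi_1,\pi_2\in\mathcal A^0_n(F)$ are *$r$-equivalent* if they have the same central character and
$$\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)$$
for every irreducible generic representation $\tau$ of $\mathrm{GL}_j(F)$, $1\le j\le r$. If $\pi_1\ne\pi_2$ have the same central character, their *separation rank* is the least $r$ for which they are not $r$-equivalent.

Henniart [16] bounded the separation rank by $n-1$, and Chen [12] by $n-2$ for $n\ge3$. Jacquet conjectured the bound $[n/2]$, which was proved by Chai [11] and by Jacquet and Liu [18].

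**2.** Whether $[n/2]$ can be improved has been decided only under restrictions on $p$. Adrian, Liu, Stevens and Tam [3] showed that every rank up to $[n/2]$ occurs when $n$ is prime and $p\ge[n/2]$. Adrian [1] showed that $[n/2]$ occurs for general $n$, when $F$ has characteristic zero and $p>n$. There are also families for which fewer twists suffice, most recently those of [2].

For $\mathrm{Sp}_{2N}$ and $\mathrm{SO}_{2N+1}$, the corresponding bound is $N$; see [26], and [21] combined with [11], [18]. Adrian and Stevens [5] proved it optimal for generic representations, in characteristic zero and for large $p$. Among the split even orthogonal groups, they found cases where the bound can be lowered if only generic *cuspidal* representations are considered. They conjectured that the same happens for symplectic and odd special orthogonal groups.

**3.** Our first result removes all restrictions in the linear case.

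**Sharpness Theorem.** *Let $F$ be arbitrary, and let $1\le i\le n/2$. There is a set of $q$ elements of $\mathcal A^0_n(F)$, with a common central character, any two of which have separation rank $i$.*

Call a self-dual cuspidal representation *orthogonal* or *symplectic* according to the type of its Langlands parameter.

**Self-dual Theorem.** *Let $F$ be arbitrary, let $N\ge2$, and choose one of the two types. There is a set of at least $(q+1)/2$ self-dual elements of $\mathcal A^0_{2N}(F)$ of that type, with a common central character, any two of which have separation rank $N$.*

Since $q\ge2$, such a set has at least two elements. Descent to classical groups gives the following.

**Classical Groups Theorem.** *Let $F$ have characteristic zero and let $N\ge2$. Let $H$ be $\mathrm{Sp}_{2N}(F)$ or the split group $\mathrm{SO}_{2N+1}(F)$, with a fixed Whittaker datum. There are inequivalent irreducible generic cuspidal representations $\Pi_1,\Pi_2$ of $H$, with the same central character, such that*
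$$\gamma(s,\Pi_1\times\tau,\psi)=\gamma(s,\Pi_2\times\tau,\psi)$$
*for every irreducible generic representation $\tau$ of $\mathrm{GL}_j(F)$, $1\le j\le N-1$.*

The improvement conjectured in [5] is thus impossible for every $N\ge2$, odd or even, and for every $p$.

**4.** The method comes from Bushnell and Henniart's effective Langlands correspondence [9]. They twist the type that induces a cuspidal representation by a tame character of a field attached to the representation. They prove that the Langlands correspondence respects this *internal twisting*. The wild part of the representation never has to be made explicit, and for that reason $p$ plays no role in our results.

We determine when $\gamma$-factors can see an internal twist. Suppose $\pi$ is built from a simple stratum whose element $\beta$ generates a field $P$ of degree $n$. We define $\mu\odot\pi$ for characters $\mu$ of $P^\times$ of small level, not necessarily tame. Under an explicit inequality on levels, the Detection Theorem of 3.3 says:
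$$\pi\text{ and }\mu\odot\pi\text{ are }r\text{-equivalent}\iff\mu(f(\beta))=1\text{ for all non-zero }f\in F[X]\text{ of degree}\le r.$$
The Sharpness Theorem then becomes a question about a single field extension, which we answer in §4 with characters of level one. For the Self-dual Theorem, tame characters suffice. There the Homogeneity Theorem of [9] carries the twist to the Galois side, where we can see that it preserves the parity.

**5.** Several ingredients have antecedents. The Whittaker functions of §3 are those of Bushnell and Henniart [7] and Paskunas and Stevens [25]. They were applied to converse theorems in [20] and [4]. The principle that twisting changes a local constant by a value of the twisting character is due to Deligne; see [14]. The choice of a character of level one and a suitable valuation for $\beta$ follows the tame examples of [3] and [1]. The representations of §5 have the same ramification index and residue degree as the "middle" representations of Luo and Stevens [24].

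We do not treat unitary groups or $G_2$. For even orthogonal groups, see 6.2.

**Note on characteristic.** Only §6 assumes that $F$ has characteristic zero. The fields $F[\beta]$ may be inseparable over $F$.

**Notation and conventions.** For a local field $K$, we write $\mathfrak o_K$, $\mathfrak p_K$, $\upsilon_K$ for its ring of integers, maximal ideal and normalized valuation, and we put $U^t_K=1+\mathfrak p_K^t$. The group of tame characters of $K^\times$ is $X_1(K)$. We fix a prime element $\varpi$ of $F$, and a character $\psi$ of $F$ trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$. The relation of $r$-equivalence does not depend on $\psi$.

The Weil group of $F$ is $\mathcal W_F$, its wild inertia subgroup is $\mathcal P_F$, and $\sigma\mapsto{}^L\sigma$ is the Langlands correspondence. Characters of $K^\times$ and $\mathcal W_K$ are identified by class field theory.

We put $A=\mathrm M_n(F)$ and $G=\mathrm{GL}_n(F)$. They act on the right on the space $V$ of row vectors, with standard basis $e_1,\dots,e_n$.

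## 1. Local constants and the mirabolic subgroup

We translate $r$-equivalence into an identity between Whittaker functions. This material is essentially known.

**1.1.** Let $\mathcal U$ be the group of upper triangular unipotent matrices, with the character $\psi_{\mathcal U}(u)=\psi(\sum u_{i,i+1})$. Let $\mathrm{Wh}(\pi)$ be the Whittaker model of $\pi\in\mathcal A^0_n(F)$. Let $\mathcal M=\{g\in G:e_ng=e_n\}$ be the mirabolic subgroup. For $0\le r\le n-1$, put
$$V_r=Fe_{n-r}+\dots+Fe_n,\qquad Y_r=\{g\in G:e_ng^{-1}\in V_r\}.$$
Then $\mathcal M\subset Y_r$ and $\mathcal U\,Y_r\,\mathcal M=Y_r$.

Let $\tau$ be an irreducible generic representation of $\mathrm{GL}_j(F)$, $j<n$. Take $W\in\mathrm{Wh}(\pi)$ and a Whittaker function $W'$ for $\tau$, relative to $\psi^{-1}$. Let $w_j$ be the antidiagonal permutation matrix of size $j$, and set
$$w_{n,j}=\begin{pmatrix}1_j&\\&w_{n-j}\end{pmatrix},\qquad y(h,x)=\begin{pmatrix}h&0&0\\x&1_{n-j-1}&0\\0&0&1\end{pmatrix}.$$
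The integrals of [19] are
$$\Psi(s,W,W')=\int W(y(h,0))\,W'(h)\,|\det h|^{s-(n-j)/2}\,dh,$$
$$\Psi^*(s,W,W')=\iint W\big(w_n\,{}^ty(h,x)^{-1}w_{n,j}\big)\,W'(w_j\,{}^th^{-1})\,|\det h|^{s-(n-j)/2}\,dx\,dh,$$
where $h$ runs over $\mathrm{GL}_j(F)$ modulo its upper unipotent subgroup. They define rational functions of $q^{-s}$, and $\Psi$ does not vanish for all $(W,W')$. By [19, 2.7],
$$\Psi^*(1-s,W,W')=\omega_\tau(-1)^{n-1}\gamma(s,\pi\times\tau,\psi)\,\Psi(s,W,W'),\tag{1.1.1}$$
where $\omega_\tau$ is the central character of $\tau$.

**1.2.** One implication below is due to Chen. We prove the other.

**Proposition.** *Let $\pi_1,\pi_2\in\mathcal A^0_n(F)$ have the same central character. Let $W_i\in\mathrm{Wh}(\pi_i)$ be non-zero, and suppose that $W_1=W_2$ on $\mathcal M$. For $1\le r\le n-1$, the representations $\pi_1,\pi_2$ are $r$-equivalent if and only if $W_1=W_2$ on $Y_r$.*

*Proof.* Suppose $W_1=W_2$ on $Y_r$, and let $\tau$ have rank $j\le r$. A cuspidal representation is irreducible on $\mathcal M$ [15], so the right $\mathcal M$-translates of $W_1$ span $\mathrm{Wh}(\pi_1)$. Translating both $W_i$ by the same element of $\mathcal M$ preserves the hypothesis. We may therefore assume that $\Psi(s,W_1,W')\ne0$ for some $W'$.

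As $y(h,0)\in\mathcal M$, the integrals $\Psi$ for $W_1$ and $W_2$ coincide. Put $g=w_n\,{}^ty(h,x)^{-1}w_{n,j}$. Column $j+1$ of $y(h,x)$ is the standard basis vector, so
$$e_ng^{-1}=e_nw_{n,j}\,{}^ty(h,x)\,w_n=e_{j+1}\,{}^ty(h,x)\,w_n=e_{j+1}w_n=e_{n-j}.$$
Thus $g\in Y_r$, and the integrals $\Psi^*$ also coincide. The equality of $\gamma$-factors follows from (1.1.1).

For the converse, let $c=\left(\begin{smallmatrix}0&1_{n-1}\\1&0\end{smallmatrix}\right)$. By [12, Proposition 3.1] (see also [18], [20]), equality of the $\gamma$-factors for all $\tau$ of rank $j$ implies $W_1=W_2$ on $F^\times\mathcal Uc^j\mathcal M$. Since $e_nc^{-j}=e_{n-j}$, the set $Y_r$ is the union of these sets for $0\le j\le r$. ∎

## 2. Internal twisting

We recall what we need from [10], and extend the twisting operation of [9] to characters of positive level.

**2.1.** Let $[\mathfrak a,l,0,\beta]$ be a simple stratum in $A$ such that $P=F[\beta]$ has degree $n$. Let $\mathfrak P$ be the radical of $\mathfrak a$, and $U^t_{\mathfrak a}=1+\mathfrak P^t$. We have $l=-\upsilon_P(\beta)$. Put $k=-k_0(\beta,\mathfrak a)$, so that $1\le k\le l$. Let $H^1\subset J^1$ be the groups attached to the stratum, and $\mathbf J=P^\times J^1$. The following facts come from [10, 3.1–3.3 and 6.2].

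**(2.1.1)**

1. *We have $U_{\mathfrak a}^{[(l+1)/2]}\subset J^1\subset U^1_P\,U_{\mathfrak a}^{[(k+1)/2]}$.*
2. *Every simple character $\theta\in\mathcal C(\mathfrak a,\beta)$ satisfies $\theta(1+x)=\psi(\mathrm{tr}\,\beta x)$ for $x\in\mathfrak P^{[l/2]+1}$.*
3. *The group $\mathbf J$ normalizes $\theta$ and is its full $G$-intertwining. If $\Lambda$ is an irreducible representation of $\mathbf J$ containing $\theta$, then $\pi=c\text{-}\mathrm{Ind}_{\mathbf J}^G\Lambda$ is irreducible and cuspidal.*

In case (3), we say that $\pi$ is *attached to $\beta$*.

The map $x\mapsto e_nx$ identifies $P$ with $V$. The $\mathfrak a$-lattices in $V$ are $\mathfrak o_P$-lattices and are permuted by $P^\times$, so they are exactly the lattices $e_n\mathfrak p_P^j$. Hence $\mathfrak P^t$ carries $e_n\mathfrak p_P^j$ into $e_n\mathfrak p_P^{j+t}$, and
$$e_nxu\in e_nx\,U^t_P,\qquad x\in P^\times,\ u\in U^t_{\mathfrak a},\ t\ge1.\tag{2.1.2}$$

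**2.2.** Let $\mu$ be a character of $P^\times$, trivial on $U^t_P$, where
$$1\le t,\qquad 2t\le k+1.\tag{2.2.1}$$
By (2.1.1), $\mathbf J\subset P^\times U^t_{\mathfrak a}$. Since $P^\times\cap U^t_{\mathfrak a}=U^t_P$, the rule $xu\mapsto\mu(x)$ defines a character of $P^\times U^t_{\mathfrak a}$. Let $\mu^{\mathbf J}$ be its restriction to $\mathbf J$. From (2.1.2) we get
$$\mu^{\mathbf J}(g)=\mu(x)\quad\text{whenever } g\in\mathbf J,\ x\in P^\times,\ e_ng=e_nx.\tag{2.2.2}$$
In particular, $\mu^{\mathbf J}$ is trivial on $\mathbf J\cap\mathcal M$.

**Lemma.** *The representation $\mu\odot\pi=c\text{-}\mathrm{Ind}_{\mathbf J}^G(\mu^{\mathbf J}\otimes\Lambda)$ is irreducible, cuspidal and attached to $\beta$. Its central character is $\mu|_{F^\times}\,\omega_\pi$.*

*Proof.* The character $\mu^{\mathbf J}\theta$ of $H^1$ is normalized by $P^\times$. It agrees with $\theta$ on $H^1\cap U_{\mathfrak a}^{[k/2]+1}$, because $t\le[k/2]+1$. The remaining condition in the definition of a simple character [10, (3.2.1), (3.2.3)] concerns the determinant on the centralizer of $\beta$. That condition is empty here, as the centralizer is $P$. So $\mu^{\mathbf J}\theta\in\mathcal C(\mathfrak a,\beta)$, and (2.1.1) applies. ∎

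The notation $\mu\odot\pi$ presupposes a choice of $(\mathfrak a,\beta,\Lambda)$. The representation is unchanged if these data and $\mu$ are conjugated simultaneously.

**2.3.** Condition (2.2.1) always holds for $t=1$, and the operation is then that of [9]. We state the results of [9] in the case we use.

**(2.3.1)** *Let $E/F$ be finite and tamely ramified. Let $\rho$ be a smooth representation of $\mathcal W_E$ whose restriction $\alpha$ to $\mathcal P_F$ is irreducible, and suppose the stabilizer of $\alpha$ in $\mathcal W_F$ is $\mathcal W_E$. Put $\sigma_\phi=\mathrm{Ind}_{E/F}(\phi\otimes\rho)$ for $\phi\in X_1(E)$, and suppose $\dim\sigma_1=n\ge2$.*

1. *The representations $\sigma_\phi$ are irreducible and pairwise inequivalent.*
2. *The representation $\pi={}^L\sigma_1$ is attached to an element $\beta$ for which $P=F[\beta]$ has degree $n$. The maximal tamely ramified subextension of $P/F$ is isomorphic to $E$.*
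3. *For a suitable identification of $E$ with that subfield, ${}^L\sigma_\phi=(\phi\circ\mathrm N_{P/E})\odot\pi$ for all $\phi\in X_1(E)$.*

These are, in order, 1.5 Proposition, the Tame Parameter Theorem of 6.3, and the Homogeneity Theorem of 7.4 in [9].

**2.4.** We also need the Gauss sum formula for the standard local constant [6], [8, 6.1]. If $\pi=c\text{-}\mathrm{Ind}\,\Lambda$ is attached to $\beta$, then
$$\varepsilon(s,\pi,\psi)=C\,q^{(1/2-s)\,l\,f(P|F)}\sum_x\mathrm{tr}\,\Lambda^\vee(\beta x)\,\psi(\mathrm{tr}\,\beta x).\tag{2.4.1}$$
Here $x$ runs over $U_{\mathfrak a}^{[(l+1)/2]}/U_{\mathfrak a}^{[l/2]+1}$, and $C>0$ depends only on $\mathfrak a$, $l$ and $\dim\Lambda$. So the Langlands parameter of $\pi$ has Swan exponent $l\,f(P|F)$. If $\mu$ is tame, then $\mu^{\mathbf J}(\beta x)=\mu(\beta)$ in every term, whence
$$\varepsilon(s,\mu\odot\pi,\psi)=\mu(\beta)^{-1}\varepsilon(s,\pi,\psi),\qquad\mu\in X_1(P).\tag{2.4.2}$$

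## 3. Detection of an internal twist

We keep the notation of 2.1 and 2.2. We first express $r$-equivalence of $\pi$ and $\mu\odot\pi$ in terms of the subspace $V_r$, and then locate $V_r$ inside $P$.

**3.1.** As $\pi$ is generic, there is a non-zero $\mathbf J$-homomorphism from $\Lambda$ to $\mathrm{Ind}_{\mathcal U}^G\psi_{\mathcal U}$. Evaluate it at a point $g$ where it does not vanish, and conjugate all the data by $g$. We may then assume that the space of $\Lambda$ carries a linear form $\lambda\ne0$ such that
$$\lambda\circ\Lambda(u)=\psi_{\mathcal U}(u)\,\lambda,\qquad u\in\mathcal U\cap\mathbf J.\tag{3.1.1}$$
We make this assumption until the end of 3.2.

For a vector $v$ in the space of $\Lambda$, define functions $W_v$ and $W_v^\mu$, supported on $\mathcal U\mathbf J$, by
$$W_v(ug)=\psi_{\mathcal U}(u)\,\lambda(\Lambda(g)v),\qquad W^\mu_v(ug)=\mu^{\mathbf J}(g)\,W_v(ug),\qquad u\in\mathcal U,\ g\in\mathbf J.$$
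They are well defined, by (3.1.1) and because $\mu^{\mathbf J}$ is trivial on $\mathcal U\cap\mathbf J\subset\mathcal M\cap\mathbf J$. By Frobenius reciprocity, $W_v\in\mathrm{Wh}(\pi)$ and $W^\mu_v\in\mathrm{Wh}(\mu\odot\pi)$. The two functions agree on $\mathcal M$, since $\mathcal M\cap\mathcal U\mathbf J=\mathcal U(\mathcal M\cap\mathbf J)$.

**Proposition.** *Let $1\le r\le n-1$. The representations $\pi$ and $\mu\odot\pi$ are $r$-equivalent if and only if $\mu(x)=1$ for every $x\in P^\times$ with $e_nx\in V_r$.*

*Proof.* Suppose $\mu$ has the stated property. It is then trivial on $F^\times$, so the central characters agree. Choose $v$ with $\lambda(v)\ne0$. Let $ug\in Y_r$, with $u\in\mathcal U$ and $g\in\mathbf J$. Then $g\in Y_r$, so $e_ng^{-1}=e_nx\in V_r$ for some $x\in P^\times$. By (2.2.2), $\mu^{\mathbf J}(g^{-1})=\mu(x)=1$. Hence $W_v=W_v^\mu$ on $Y_r$, and 1.2 Proposition applies.

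Conversely, suppose the representations are $r$-equivalent, and let $x\in P^\times$ satisfy $e_nx\in V_r$. Thus $x^{-1}\in Y_r\cap\mathbf J$. Choose $v$ with $\lambda(\Lambda(x^{-1})v)\ne0$. By 1.2 Proposition, $W_v^\mu(x^{-1})=W_v(x^{-1})\ne0$, so $\mu(x)=1$. ∎

**3.2.** Condition (3.1.1) forces the flag $(V_r)$ to be generated by an element close to $\beta$.

**Lemma.** *There exists $b\in\beta\,U_{\mathfrak a}^{[(l+1)/2]}$ such that, for $0\le r\le n-1$,*
$$V_r=\{e_nf(b):f\in F[X],\ \deg f\le r\}.$$

*Proof.* Let $\mathfrak u$ and $\mathfrak b$ be the spaces of strictly upper triangular and upper triangular matrices. Let $\epsilon$ be the matrix with $\epsilon_{i+1,i}=1$ and all other entries zero. Then $\psi_{\mathcal U}(1+x)=\psi(\mathrm{tr}\,\epsilon x)$ for $x\in\mathfrak u$.

By (2.1.1), the element $1+x$, $x\in\mathfrak P^{[l/2]+1}$, acts in $\Lambda$ as the scalar $\psi(\mathrm{tr}\,\beta x)$. Comparing with (3.1.1), we see that $\beta-\epsilon$ annihilates $\mathfrak u\cap\mathfrak P^{[l/2]+1}$ under the pairing $\psi(\mathrm{tr}\,xy)$.

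The annihilators of $\mathfrak u$ and $\mathfrak P^{[l/2]+1}$ are $\mathfrak b$ and $\mathfrak P^{-[l/2]}$. The sum of these is open, hence closed, so it is the annihilator of the intersection. There is therefore an element $b\in\epsilon+\mathfrak b$ with $b\equiv\beta\pmod{\mathfrak P^{-[l/2]}}$. As $\beta\mathfrak a=\mathfrak P^{-l}$, it lies in $\beta U_{\mathfrak a}^{[(l+1)/2]}$.

The shape of $b$ gives $e_ib\in e_{i-1}+Fe_i+\dots+Fe_n$ for $i\ge2$. By induction, $e_n,e_nb,\dots,e_nb^r$ form a basis of $V_r$. ∎

**3.3.** To replace $b$ by $\beta$, we must allow for cancellation among the terms of $f(\beta)$. For $r\le n-1$, define
$$\delta_r(\beta)=\max_f\Big(\upsilon_P(f(\beta))-\min_j\upsilon_P(c_j\beta^j)\Big),$$
where $f=\sum c_jX^j$ runs over the non-zero polynomials of degree $\le r$. The two expressions define norms on a finite-dimensional $F$-space, so $\delta_r(\beta)$ is finite. It is unchanged when $\beta$ is multiplied by an element of $F^\times$.

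**Detection Theorem.** *Let $\pi$ be attached to $\beta$, and let $\mu$ be a character of $P^\times$ trivial on $U^t_P$, $t\ge1$. Let $1\le r\le n-1$, and suppose that*
$$2t\le k+1,\qquad 2\big(t+\delta_r(\beta)\big)\le l+1.\tag{3.3.1}$$
*The following conditions are equivalent.*

1. *The representations $\pi$ and $\mu\odot\pi$ are $r$-equivalent.*
2. *$\mu(f(\beta))=1$ for every non-zero $f\in F[X]$ of degree $\le r$.*

*Proof.* Both conditions are invariant under conjugation of the data, so we may assume (3.1.1). Take $b$ as in 3.2, and put $l'=[(l+1)/2]$. Since $\beta$ normalizes $U^{l'}_{\mathfrak a}$, we have $b^j\in\beta^jU^{l'}_{\mathfrak a}$. So $e_nb^j\in e_n\beta^jU^{l'}_P$, by (2.1.2).

Let $f=\sum c_jX^j\ne0$ have degree $\le r$, and write $e_nf(b)=e_nx$ with $x\in P$. Then
$$\upsilon_P\big(x-f(\beta)\big)\ \ge\ \min_j\upsilon_P(c_j\beta^j)+l'\ \ge\ \upsilon_P(f(\beta))-\delta_r(\beta)+l'\ \ge\ \upsilon_P(f(\beta))+t.$$
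Thus $x\in f(\beta)U^t_P$ and $\mu(x)=\mu(f(\beta))$. By 3.2 Lemma, every non-zero vector of $V_r$ arises in this way. The theorem follows from 3.1 Proposition. ∎

**Corollary.** *Let $\pi$ be attached to $\beta$. Let $e=e(P|F)$, and suppose that $e\ge2$ and that $l$ is prime to $e$. If $\mu\in X_1(P)$ is trivial on $F^\times$ and on $\beta$, then $\pi$ and $\mu\odot\pi$ are $(e-1)$-equivalent.*

*Proof.* If $\deg f\le e-1$, the non-zero terms $c_j\beta^j$ of $f(\beta)$ have distinct valuations modulo $e$. So $\delta_{e-1}(\beta)=0$ and $f(\beta)\in F^\times\beta^{\mathbb Z}U^1_P$. The inequalities (3.3.1) hold with $t=1$. ∎

## 4. Totally ramified representations

We prove the Sharpness Theorem. We construct a field in which polynomials of degree less than $i$ miss the group $U^1/U^2$, while those of degree $i$ cover it.

**4.1.** Let $1\le i\le n/2$ and $d=\gcd(i,n)$. Write $n=dn'$ and $i=di'$, so that $i'$ is prime to $n'$ and $2i'\le n'$. Choose an integer $a\ge2$ with
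$$ai'\equiv1\pmod{n'},$$
and write $a=a_1d+a_0$, with $0\le a_0<d$. In an algebraic closure of $F$, let $z$ be a root of the polynomial
$$(\varpi^{-1}X^d-1)^{n'}-\varpi^{a_1}X^{a_0},$$
which has degree $n$. Put $P=F[z]$ and $y=\varpi^{-1}z^d-1$. Thus
$$z^d=\varpi(1+y),\qquad y^{n'}=\varpi^{a_1}z^{a_0}.\tag{4.1.1}$$

**Lemma.** *The extension $P/F$ is totally ramified of degree $n$. Moreover, $\upsilon_P(z)=n'$ and $\upsilon_P(y)=a$.*

*Proof.* Let $\upsilon$ be the valuation of $P$ with $\upsilon(\varpi)=n$, and consider the second equation of (4.1.1).

If $\upsilon(z)>n'$, its left side is a unit and its right side is not. If $\upsilon(z)<n'$, it gives $n\upsilon(z)-nn'=a_1n+a_0\upsilon(z)$. This is impossible, as $(n-a_0)\upsilon(z)<nn'$.

So $\upsilon(z)=n'$. It follows that $n'\upsilon(y)=a_1n+a_0n'=an'$. Since $a$ is prime to $n'$, the group $\upsilon(P^\times)$ contains $\mathbb Z$. Hence $e(P|F)\ge n\ge[P:F]$. ∎

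**4.2.** Let $\Gamma$ be the subgroup of $P^\times$ generated by $F^\times$, $z$, $y$ and $U^2_P$.

**Proposition.**

1. *The inclusion of $U^1_P$ in $P^\times$ induces an isomorphism $U^1_P/U^2_P\cong P^\times/\Gamma$.*
2. *If $f\ne0$ has degree less than $i$, then $f(z)\in\Gamma$.*
3. *Every non-trivial class in $P^\times/\Gamma$ contains $f(z)$, for some $f$ of degree $i$.*

*Proof.* We have $U^1_F\subset U^n_P\subset U^2_P$. So $P^\times/F^\times U^2_P$ is an extension of $\mathbb Z/n\mathbb Z$ by $U^1_P/U^2_P$, the quotient map being the valuation. As $1+y\in U^2_P$, the relations (4.1.1) show that $\Gamma/F^\times U^2_P$ has order at most $dn'=n$. It maps onto $\mathbb Z/n\mathbb Z$, so it is a complement to $U^1_P/U^2_P$. This proves (1).

In (2), $f(z)$ is a sum of terms $c_{jh}z^jy^h$, with $c_{jh}\in F$, $0\le j<d$ and $0\le h<i'$. A non-zero term has valuation congruent to $jn'+ha$ modulo $n$. Take two non-zero terms, with indices $(j,h)\ne(j',h')$.

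If their valuations were equal, reduction modulo $n'$ would give $h=h'$, and reduction modulo $n$ would then give $j=j'$. If their valuations differed by $1$, we would have $(h-h')a\equiv\pm1$, that is, $h-h'\equiv\pm i'\pmod{n'}$. This is impossible, because $|h-h'|<i'\le n'-i'$.

The valuations therefore differ by at least $2$. So $f(z)$ is congruent modulo $U^2_P$ to its term of least valuation, which lies in $\Gamma$.

For (3), note that $n'$ divides $ai'-1$. We may therefore choose $c\in F^\times$ and $0\le j<d$ with $\upsilon_P(cz^j)=ai'-1$. The element
$$cz^j+y^{i'}=cz^j\big(1+c^{-1}z^{-j}y^{i'}\big)$$
is the value at $z$ of a polynomial of degree $i$. As $c$ runs through its multiples by units of $F$, the last factor runs through all non-trivial classes of $U^1_P/U^2_P$. ∎

**4.3.** We prove the Sharpness Theorem. Embed $P$ in $A$, and let $\mathfrak a$ be the hereditary order normalized by $P^\times$. Put $\beta=\varpi^{-m}z$. From the definitions,
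$$l=mn-n',\qquad k=mn-k_0(z,\mathfrak a),\qquad\delta_r(\beta)=\delta_r(z).$$
So, for large $m$, the stratum $[\mathfrak a,l,0,\beta]$ is simple and (3.3.1) holds with $t=2$, for all $r\le i$. The values of polynomials of given degree are the same for $\beta$ as for $z$.

Let $\pi$ be attached to $\beta$. Consider the representations $\mu\odot\pi$, as $\mu$ runs over the $q$ characters of $P^\times/\Gamma$. They have the same central character, and all are attached to $\beta$.

Let $\mu\ne\mu'$, and apply the Detection Theorem to $\mu\odot\pi$ and the character $\mu'\mu^{-1}$. By 4.2 Proposition, $\mu\odot\pi$ and $\mu'\odot\pi$ are $(i-1)$-equivalent but not $i$-equivalent. ∎

## 5. Self-dual representations

We prove the Self-dual Theorem. The representations are constructed on the Galois side, where their parity is evident, and are compared by means of (2.3.1).

**5.1.** Fix $N\ge2$ and a separable, totally ramified extension $L_0/F$ of degree $N$, such as that defined by $X^N+\varpi X+\varpi$. Let $L/L_0$ be the unramified quadratic extension. Let $\tilde L/F$ be the normal closure of $L/F$, with Galois group $\Delta$. Let $\Delta_L\subset\Delta_0$ be the subgroups fixing $L$ and $L_0$.

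Call a character $\xi$ of $L^\times$ *separated* if the stabilizer in $\Delta$ of the character $\xi\circ\mathrm N_{\tilde L/L}$ of $U^1_{\tilde L}$ is exactly $\Delta_L$. Say that $\xi$ has *level* $h\ge1$ if it is trivial on $U_L^{h+1}$ but not on $U^h_L$.

**Lemma.** *For every sufficiently large $h$, there is a separated character of $L^\times$, of level $h$, which is trivial on $L_0^\times$.*

*Proof.* Let $\Xi$ be the group of smooth characters of the compact group $L^\times/L_0^\times$. Let $\Xi_h$ be the subgroup trivial on $U^{h+1}_L$, so that $|\Xi_h|=(q+1)q^h$. For $g\in\Delta\smallsetminus\Delta_L$, define
$$\nu_g:U^1_{\tilde L}\longrightarrow L^\times/L_0^\times,\qquad x\longmapsto\mathrm N_{\tilde L/L}\big(x/g(x)\big).$$
Let $\Xi^g$ be the subgroup of $\Xi$ trivial on the image of $\nu_g$. An element of $\Xi$ is separated if and only if it lies in no $\Xi^g$.

We show that $\nu_g$ has infinite image. Compose it with $w\mapsto w/\bar w$, the bar being the non-trivial automorphism of $L/L_0$. The result is a monomial $x\mapsto\prod_{\gamma\in\Delta}\gamma(x)^{m_\gamma}$, whose exponents are given in $\mathbb Z[\Delta]$ by
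$$\sum_\gamma m_\gamma\gamma=\Big(\sum_{\gamma\in\Delta_L}\gamma-\sum_{\gamma\in\Delta_0\smallsetminus\Delta_L}\gamma\Big)(1-g).$$
Here $m_1$ is $1$ or $2$, so the monomial is non-trivial. The maps $\gamma$ form a system of linear coordinates on $\tilde L\otimes_F\tilde L$, and the open subset $U^1_{\tilde L}$ of $\tilde L$ is Zariski dense there. So no positive power of the monomial is identically $1$ on $U^1_{\tilde L}$, and the image is infinite.

Each $\Xi^g$ therefore has infinite index in $\Xi$, and $|\Xi^g\cap\Xi_h|/|\Xi_h|\to0$ as $h\to\infty$. The subgroup $\Xi_{h-1}$ has index $q\ge2$ in $\Xi_h$. For large $h$, it and the finitely many $\Xi^g$ cannot cover $\Xi_h$. ∎

**5.2.** Let $d_L$ be the exponent of the different of $L/F$. Take $\xi$ as in 5.1 Lemma, choosing $h$ so that
$$l_0=h+d_L+1-N\quad\text{is prime to }N.$$
For the orthogonal case, we keep this $\xi$. For the symplectic case, we multiply it by the unramified quadratic character of $L^\times$. It is then still separated of level $h$, and its restriction to $L_0^\times$ is the quadratic character $\omega_{L/L_0}$ attached to $L/L_0$.

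Let $E/F$ and $E_0/F$ be the maximal tamely ramified subextensions of $L/F$ and $L_0/F$. Then $E/E_0$ is unramified quadratic. The group
$$\mathcal X=\{\phi\in X_1(E):\phi|_{E_0^\times}=1\}$$
is cyclic of order $q+1$. Put $\rho=\mathrm{Ind}_{L/E}\,\xi$, and
$$\sigma_\phi=\mathrm{Ind}_{E/F}(\phi\otimes\rho)=\mathrm{Ind}_{L/F}\big(\xi\cdot\phi\circ\mathrm N_{L/E}\big),\qquad\phi\in\mathcal X.$$
Let $\omega$ be the unramified quadratic character of $F^\times$.

**Proposition.**

1. *The pair $(E/F,\rho)$ satisfies the hypotheses of (2.3.1), with $n=2N$.*
2. *The Swan exponent of $\sigma_1$ is $2l_0$.*
3. *In the orthogonal case, every $\sigma_\phi$, $\phi\in\mathcal X$, is orthogonal, of determinant $\omega^N$. In the symplectic case, every $\sigma_\phi$ is symplectic, of determinant $1$.*

*Proof.* The group $\mathcal P_{\tilde L}$ is normal in $\mathcal W_F$, and its image under the reciprocity map is $U^1_{\tilde L}$. As $\xi$ is separated, the restriction of $\sigma_1$ to $\mathcal P_{\tilde L}$ is a sum of $2N$ distinct characters. Since $\mathcal W_E=\mathcal P_F\mathcal W_L$, those occurring in $\rho$ are permuted transitively by $\mathcal P_F$. So $\alpha=\rho|_{\mathcal P_F}$ is irreducible. The restriction of $\sigma_1$ to $\mathcal P_F$ is the sum of the conjugates of $\alpha$ indexed by $\mathcal W_F/\mathcal W_E$, and it is multiplicity-free. The stabilizer of $\alpha$ is therefore $\mathcal W_E$. This proves (1).

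The Artin exponent of $\sigma_1$ is $f(L|F)(d_L+h+1)=2(d_L+h+1)$. There are no inertia invariants, so subtracting the dimension gives (2).

For (3), we have $\mathrm N_{L/E}(L_0^\times)\subset E_0^\times$. So $\xi_\phi=\xi\cdot\phi\circ\mathrm N_{L/E}$ agrees with $\xi$ on $L_0^\times$, and its conjugate over $L_0$ is $\xi_\phi^{-1}$. The two-dimensional representation $\kappa=\mathrm{Ind}_{L/L_0}\,\xi_\phi$ is thus self-dual, and it is irreducible because $\sigma_\phi$ is. Its determinant is $\omega_{L/L_0}\,\xi|_{L_0^\times}$.

In the symplectic case this determinant is trivial, so $\kappa$ is symplectic. In the orthogonal case it is non-trivial, so $\kappa$ is orthogonal. Induction to $\mathcal W_F$ preserves the type of an invariant form. Finally, $\det\sigma_\phi=\det\kappa|_{F^\times}$, since $\kappa$ has even dimension, and $\omega_{L/L_0}|_{F^\times}=\omega^N$. ∎

**5.3.** We prove the Self-dual Theorem. Put $\pi_\phi={}^L\sigma_\phi$. By (2.3.1), these representations are distinct, and $\pi_1$ is attached to an element $\beta$ generating a field $P\supset E$ of degree $2N$. Moreover,
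$$\pi_\phi=\mu_\phi\odot\pi_1,\qquad\mu_\phi=\phi\circ\mathrm N_{P/E}\in X_1(P).$$
The extension $P/E$ is totally ramified, so $f(P|F)=2$ and $e(P|F)=N$. Comparing Swan exponents, as in 2.4, gives $l=l_0$. Hence $l$ is prime to $N$. Each $\mu_\phi$ is trivial on $F^\times$, because $\mathrm N_{P/E}(F^\times)\subset F^\times\subset E_0^\times$.

It remains to control $\mu_\phi(\beta)$. Since $\sigma_\phi$ is self-dual, the functional equation gives
$$\varepsilon(\tfrac12,\pi_\phi,\psi)^2=\det\sigma_\phi(-1).$$
By 5.2 Proposition, the right side is independent of $\phi\in\mathcal X$. So (2.4.2) yields
$$\mu_\phi(\beta)^2=1,\qquad\phi\in\mathcal X.$$

Let $\mathcal X^2$ be the group of squares in $\mathcal X$. For $\phi\in\mathcal X^2$, the character $\mu_\phi$ is trivial on both $F^\times$ and $\beta$. By 3.3 Corollary, the representations $\pi_\phi$, $\phi\in\mathcal X^2$, are all $(N-1)$-equivalent. No two of them are $N$-equivalent, by [11], [18]. They are self-dual of the chosen type, and there are at least $(q+1)/2$ of them. ∎

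**Example.** Suppose $N$ is odd and $p$ does not divide $2N$. Take $L_0=F[\varpi_0]$, with $\varpi_0^N=\varpi$, and $L=L_0[\sqrt\zeta]$, for a non-square unit $\zeta$ of $F$. Let $\xi$ be trivial on $L_0^\times$, with
$$\xi(1+x)=\psi\big(\mathrm{Tr}_{L/F}(\sqrt\zeta\,\varpi_0^{-1}x)\big),\qquad x\in\mathfrak p_L.$$
The $2N$ conjugates of $\sqrt\zeta\,\varpi_0^{-1}$ are distinct modulo $U^1_{\tilde L}$, so $\xi$ is separated. Here $h=l_0=1$. The argument of 5.2 and 5.3 applies, and gives examples of depth $1/N$.

## 6. Classical groups

In this section $F$ has characteristic zero. The group $H$ is as in the Classical Groups Theorem, and its $\gamma$-factors are those of Shahidi.

**6.1.** We use the following consequence of local descent.

**(6.1.1)** *Let $\sigma_1,\dots,\sigma_m$ be inequivalent irreducible self-dual representations of $\mathcal W_F$. If $H=\mathrm{SO}_{2N+1}(F)$, suppose they are symplectic, of total dimension $2N$. If $H=\mathrm{Sp}_{2N}(F)$, suppose they are orthogonal, of total dimension $2N+1$, and that $\prod\det\sigma_j=1$. There is then an irreducible generic cuspidal representation $\Pi$ of $H$ such that*
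$$\gamma(s,\Pi\times\tau,\psi)=\prod_j\gamma(s,{}^L\sigma_j\times\tau,\psi)$$
*for all irreducible generic representations $\tau$ of all groups $\mathrm{GL}_r(F)$.*

See [21] for the orthogonal group, and [13], [22] for the symplectic group. In those papers, parity is expressed by poles of exterior and symmetric square $L$-functions. The translation to the Galois side is given by [17].

We prove the Classical Groups Theorem. Take $\phi\in\mathcal X^2$, as in 5.3. For $\mathrm{SO}_{2N+1}(F)$, apply (6.1.1) to the symplectic representation $\sigma_\phi$. For $\mathrm{Sp}_{2N}(F)$, apply it to the orthogonal representation $\sigma_\phi$ together with the character $\omega^N$. Call the result $\Pi_\phi$. By 5.3, the factor $\gamma(s,\Pi_\phi\times\tau,\psi)$ is independent of $\phi$ when $\tau$ has rank at most $N-1$.

The factor $\gamma(s,\Pi_\phi\times\pi_{\phi'},\psi)$ vanishes at $s=0$ exactly when $L(s,\pi_\phi\times\pi_{\phi'})$ has a pole there. As $\pi_{\phi'}$ is self-dual, this happens if and only if $\phi=\phi'$. So the $\Pi_\phi$ are pairwise inequivalent.

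The centre of $\mathrm{SO}_{2N+1}(F)$ is trivial. For $\mathrm{Sp}_{2N}(F)$, Lapid's theorem [23] gives $\omega_\Pi(-1)=\varepsilon(\frac12,\Pi,\psi)$. For a cuspidal representation, this constant is determined by $\gamma(s,\Pi\times1,\psi)$. Since $N\ge2$, that factor is the same for all $\Pi_\phi$, and the central characters agree. ∎

**6.2.** The orthogonal representations $\sigma_\phi$ also serve as parameters for a quasi-split group $\mathrm{SO}_{2N}$. Their determinant is $\omega^N$, so that group is split only when $N$ is even. For odd $N$, our examples therefore say nothing about the split even orthogonal group. On passing to $\mathrm{Sp}_{2N}$, the extra character $\omega^N$ absorbs the determinant, and for $\mathrm{SO}_{2N+1}$ the determinant is trivial from the start. No such restriction arises for those two groups.
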